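\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\R}{\mathbb R}
\newcommand{\pprec}{\mathrel{\prec\!\!\prec}}
\newcommand{\ssucc}{\mathrel{\succ\!\!\succ}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sign}

\title{Classifying the equilibria patterns of a networked bivirus epidemic model using M\"obius inversion and degree theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the Susceptible-Infected-Susceptible (SIS) model of two viruses competing on a network. Anderson and Ye showed that the indices of its equilibria satisfy one Poincar\'e--Hopf identity, and obtained Morse inequalities under the unproved assumption that the system is Morse--Smale. We determine exactly which equilibria patterns can occur. When the equilibria are nondegenerate, the stable ones form a finite lattice, and each unstable coexistence equilibrium has a nearest stable equilibrium $a$ below it and a nearest one $b$ above it. We prove that the indices of the equilibria associated with each pair $(a,b)$ sum to the value $\mu(a,b)$ of the M\"obius function of the lattice. Conversely, every finite lattice, with any equilibrium counts and unstable dimensions obeying these identities, occurs on an open set of parameters for every sufficiently large network. It follows that the Morse inequalities fail on open sets of parameters, and an explicit example with 14 nodes is given. The construction also shows that the model can have periodic orbits, and indeed a robust, nonattracting copy of any compact hyperbolic set.
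\end{abstract}

\noindent\textbf{Key words.} SIS model, networked systems, competitive virus spreading, monotone systems, M\"obius function, Morse inequalities

\smallskip
\noindent\textbf{AMS subject classifications.} 34C12, 37C25, 37C65, 06A07, 92D30

\section{Introduction}

Compartmental models are used to relate the long term course of an epidemic to its infection and recovery rates. For a single SIS virus on a strongly connected network of populations, the relation is simple: either the virus dies out, or it settles at a unique endemic equilibrium \cite{LY}. The networked bivirus model \cite{Liu,YAL} describes two SIS viruses that cannot infect the same individual at once, each spreading over its own graph. It has a healthy equilibrium, two boundary equilibria at which just one virus survives, and possibly many coexistence equilibria.

A good deal is known about this model. It is a monotone system, it generically has finitely many equilibria, and almost all of its trajectories then converge \cite{YAL}. Conditions for a coexistence equilibrium to exist are given in \cite{Janson}, and networks with two stable boundary equilibria are constructed in \cite{YAJ}. The most general counting result known to us is that of Anderson and Ye \cite[Theorem 3.3]{AY}. If all equilibria are hyperbolic, and $u(e)$ is the number of unstable eigenvalues at $e$, then
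\begin{equation}\label{eq:AY}
\sum_e(-1)^{u(e)}=1,
\end{equation}
where the healthy equilibrium and any unstable boundary equilibria are omitted from the sum. They also derive Morse inequalities \cite[Theorem 4.4]{AY}, assuming that the system is Morse--Smale and has no periodic orbits, and they argue without proof that this should be generic.

These results leave three questions. Are there constraints beyond \eqref{eq:AY}? Which patterns of equilibria actually occur? Is the Morse--Smale assumption justified? Even the existence of a periodic orbit is left undecided in \cite{AY,YAL} and in the recent paper \cite{GYA}.

We answer all three. Theorem~\ref{thm:mobius} splits \eqref{eq:AY} into one identity for each ordered pair of stable equilibria. Theorem~\ref{thm:converse} shows that, when the number of nodes is unrestricted, these identities and one trivial condition are the only constraints. Corollaries~\ref{cor:morse} and~\ref{cor:chaos} show that both the Morse inequalities and the Morse--Smale property fail on open sets of parameters.

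Several ideas are borrowed. That an unstable equilibrium separates two ordered stable ones is classical for monotone systems \cite{Amann,DH,Smith}, and is used for the bivirus model in \cite{YAL}. Our lattice argument is the usual monotone iteration, in the spirit of Tarski's theorem \cite{Tarski}. For variational problems, Wysocki \cite{Wys} showed that suitably ordered local minima force many further critical points; this is the closest precursor of Theorem~\ref{thm:mobius} that we know. Placing arbitrary dynamics on an unordered hyperplane is Smale's device \cite{Smale}; see also \cite{Enciso}. Our approximation argument adapts ideas from monotone min-max networks \cite{Sill} and log-sum-exp networks \cite{CGP}. The main difficulty in the converse is that the bivirus equations have a rigid quadratic form, while every equilibrium must be controlled, including those on the boundary.

Section~\ref{sec:background} recalls the model and the tools we use. Section~\ref{sec:main} states the classification and proves the counting identities. Section~\ref{sec:real} proves the converse, with two constructions deferred to the appendices. Section~\ref{sec:example} presents an explicit example, and Section~\ref{sec:conc} concludes.

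\section{Background Material, Epidemic Dynamics and Degree Theory}\label{sec:background}

\subsection{Notation, linear algebra and lattice background}

For vectors and matrices, $\ge$ and $\gg$ denote weak and strict inequality in every entry. We write $K_m=[0,1]^m$, and $X^\circ$ for the interior of a set $X$. The spectral radius and spectral abscissa are $\rho(\cdot)$ and $\sigma(\cdot)$. A matrix $M$ is Metzler if its off-diagonal entries are nonnegative. Then $\sigma(M)$ is an eigenvalue, and if $M$ is irreducible it has positive left and right (Perron) eigenvectors.

For an equilibrium $e$ with Jacobian $J$, let $u(e)$ be the number of eigenvalues of $J$ with positive real part. We call $e$ \emph{nondegenerate} if $\det J\ne0$, in which case $\sgn\det(-J)=(-1)^{u(e)}$. We call it \emph{stable} if $\sigma(J)<0$ and \emph{unstable} if $\sigma(J)>0$.

A finite lattice $L$ is a nonempty finite partially ordered set in which any two elements have a least upper bound and a greatest lower bound. Its least and greatest elements are $\hat0$ and $\hat1$. Its M\"obius function \cite{Rota} is defined by $\mu(a,a)=1$ and $\sum_{a\le d\le b}\mu(a,d)=0$ for $a<b$. It is the only function $\nu$ on pairs $c\le d$ such that
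\begin{equation}\label{eq:inv}
\sum_{a\le c\le d\le b}\nu(c,d)=1\qquad\text{for all }a\le b.
\end{equation}
Indeed, summing first over $d$ shows that $\mu$ satisfies \eqref{eq:inv}, and \eqref{eq:inv} determines $\nu(a,b)$ by induction on the size of the interval $[a,b]$.

\subsection{Dynamics of bivirus networks}

Let $x_i$ and $y_i$ be the fractions of population $i\in\{1,\dots,n\}$ infected with virus 1 and virus 2. With $S=I-\diag(x+y)$, the model is
\begin{equation}\label{eq:bivirus}
\dot x=(-D^1+SB^1)x,\qquad \dot y=(-D^2+SB^2)y .
\end{equation}
We write it as $\dot z=f(z)$, with $z=(x,y)$ in the positively invariant region $\Xi=\{x\ge\zero,\ y\ge\zero,\ x+y\le\one\}$. The standing assumptions are those of \cite{AY}.

\begin{assumption}\label{ass}
For $i=1,2$, the matrix $D^i$ is diagonal and positive definite, $B^i$ is nonnegative and irreducible, and $\rho((D^i)^{-1}B^i)>1$, or equivalently $\sigma(B^i-D^i)>0$.
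\end{assumption}

The following facts are established in \cite{Liu,YAL} and summarized in \cite[Section 2.3]{AY}. The only equilibria on the boundary of $\Xi$ are the \emph{healthy} equilibrium $(\zero,\zero)$ and the two \emph{boundary} equilibria
\[
z_-=(\zero,\bar y),\qquad z_+=(\bar x,\zero),\qquad \zero\ll\bar x,\bar y\ll\one .
\]
Equilibria in $\Xi^\circ$ are called \emph{coexistence} equilibria. The Jacobian is
\[
J(z)=\begin{bmatrix}-D^1+SB^1-\diag(B^1x)&-\diag(B^1x)\\-\diag(B^2y)&-D^2+SB^2-\diag(B^2y)\end{bmatrix}.
\]
At $z_\pm$ it is block triangular. The diagonal block of the surviving virus is Hurwitz, and the other diagonal block, the \emph{invasion block}, is irreducible and Metzler.

With $E=\diag(I,-I)$, the matrix $EJE$ is Metzler on $\Xi$ and irreducible on $\Xi^\circ$. We therefore write $z\preceq z'$ if $E(z'-z)\ge\zero$, that is, $x\le x'$ and $y\ge y'$. We write $z\prec z'$ if also $z\neq z'$, and $z\pprec z'$ if $E(z'-z)\gg\zero$. Since $\sigma(J)$ is an eigenvalue, a nondegenerate equilibrium is either stable or unstable. Nondegeneracy holds for almost all parameters \cite[Theorem 3.1]{AY}.

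\subsection{A motivating example}\label{ssec:motiv}

A network with $n=4$ is studied numerically in \cite[Sections 2.4 and 5.1]{AY}. Four stable equilibria are found: $z_-$, $z_+$ and two coexistence equilibria that are incomparable under $\preceq$. Equation \eqref{eq:AY} then guarantees three unstable coexistence equilibria. The computation finds five, four with $u=1$ and one with $u=2$. We shall see that the way the stable equilibria are ordered forces all five.

\subsection{Degree theory and persistence}

The index of an isolated fixed point of a map $P$ is the local Brouwer degree of $\mathrm{id}-P$. We use four standard results.

\begin{enumerate}
\item[(T1)] If $P$ maps a compact convex body continuously into its interior and has finitely many fixed points, their indices sum to $1$.

\item[(T2)] (Hopf's extension theorem \cite[Chapter 5]{Hirsch}.) From a closed ball in $\R^d$, $d\ge2$, remove the interiors of finitely many disjoint closed balls lying in its interior. A nowhere zero Lipschitz vector field on the boundary of the remaining region has a nowhere zero Lipschitz extension to that region, provided its degree on the outer sphere equals the sum of its degrees on the inner spheres.

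\item[(T3)] A compact hyperbolic invariant set of a flow \emph{persists} under $C^1$-small perturbations of the vector field: there is a nearby hyperbolic invariant set on which the flow is topologically equivalent \cite[Section 18.2]{KH}.

\item[(T4)] Consider a smooth system $\dot v=F(v,w,\epsilon)$, $\epsilon\dot w=G(v,w,\epsilon)$. Suppose that $G(v,W(v),0)=0$ for a smooth $W$, and that $\partial_wG$ is Hurwitz at these points. The \emph{reduced system} is $\dot v=F(v,W(v),0)$. For small $\epsilon>0$, each of its hyperbolic equilibria continues to a locally unique hyperbolic equilibrium with the same $u$, and each of its compact hyperbolic sets persists. The first claim follows from the implicit function theorem and a Schur complement. The second follows from Fenichel's theorem \cite[Theorem 9.1]{Fen} and (T3).
\end{enumerate}

\section{Main Result}\label{sec:main}

The first half of the classification is a family of counting identities.

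\begin{theorem}\label{thm:mobius}
Let Assumption~\ref{ass} hold, and suppose that every equilibrium of \eqref{eq:bivirus} in $\Xi$, except possibly the healthy one, is nondegenerate. Then there are finitely many equilibria, and the following hold.
\begin{enumerate}
\item The stable equilibria form a lattice $L$ under $\preceq$.
\item Every unstable coexistence equilibrium $e$ has a greatest stable equilibrium $e^-$ below it and a least stable equilibrium $e^+$ above it.
\item Let $N_k(a,b)$ be the number of unstable coexistence equilibria with $(e^-,e^+)=(a,b)$ and $u(e)=k$. Then
\begin{equation}\label{eq:mobius}
\sum_{k\ge1}(-1)^kN_k(a,b)=\mu(a,b)\qquad\text{for all }a\prec b\text{ in }L.
\end{equation}
\end{enumerate}
\end{theorem}

Adding the identities \eqref{eq:mobius} and $\mu(a,a)=1$ over all pairs, and using \eqref{eq:inv} for the interval $[\hat0,\hat1]$, gives \eqref{eq:AY}.

Define the \emph{pattern} of the system to consist of the lattice $L$, the numbers $N_k(a,b)$, and the integers $u_\pm=u(z_\pm)$. Thus $u_-=0$ means that $z_-$ is stable, in which case it is $\hat 0$, and similarly for $u_+$. The second half of the classification says that nothing further can be proved about patterns in general.

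\begin{theorem}\label{thm:converse}
Let $L$ be a finite lattice. Let $u_-$, $u_+$ and $N_k(a,b)$, for $k\ge1$ and $a<b$ in $L$, be nonnegative integers, only finitely many of them nonzero. These data are the pattern of a bivirus system satisfying the hypotheses of Theorem~\ref{thm:mobius} if and only if
\begin{enumerate}
\item[(C1)] the identities \eqref{eq:mobius} hold, and
\item[(C2)] $|L|\ge2$ in the case $u_-=u_+=0$.
\end{enumerate}
When these conditions hold, then for every sufficiently large $n$ the pattern occurs, with all equilibria hyperbolic, on a nonempty open set of parameters. This set contains systems with $D^1=D^2=I$.
\end{theorem}

Necessity of (C1) is Theorem~\ref{thm:mobius}, and necessity of (C2) is clear because $z_-\neq z_+$. Sufficiency is proved in Section~\ref{sec:real}. The next two subsections prove Theorem~\ref{thm:mobius}, and its hypotheses are in force there.

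\subsection{The lattice of stable equilibria}

Let $P(z)=z+\varepsilon f(z)$, whose fixed points are the equilibria. Fix $\varepsilon>0$ so small that, on $\Xi$,
\[
P(z)\in\Xi,\qquad P(z)\ge z/2,\qquad E(I+\varepsilon J(z))E\ge I/2 .
\]
The first two properties are immediate from \eqref{eq:bivirus}. Since $\Xi$ is convex, the third gives
\begin{equation}\label{eq:mono}
z\preceq z'\quad\Longrightarrow\quad P(z')-P(z)\succeq(z'-z)/2 .
\end{equation}
Let $w\gg\zero$ be a left Perron vector of $B^1-D^1$, with eigenvalue $\sigma_1>0$. Near the origin of $\Xi$ we have
\begin{equation}\label{eq:healthy}
w^\top(-D^1+SB^1)x\ge\tfrac12\sigma_1w^\top x,
\end{equation}
and similarly for $y$. So the healthy equilibrium is isolated in $\Xi$. The other equilibria are isolated by nondegeneracy, and hence there are finitely many.

\begin{lemma}\label{lem:order}
Every equilibrium $e$ satisfies $z_-\preceq e\preceq z_+$. If $e\prec e'$ are nonhealthy equilibria, then $e\pprec e'$.
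\end{lemma}

\begin{proof}
The greatest element of $\Xi$ is $(\one,\zero)$. Its iterates under $P$ decrease to an equilibrium that dominates every equilibrium, including $z_+$. This limit has $y=\zero$ and $x\ge\bar x$, so it is $z_+$. The argument for $z_-$ is symmetric.

The open segment from $e$ to $e'$ lies in $\Xi^\circ$. If $\bar J$ is the average of $J$ over this segment, then $E\bar JE$ is irreducible and Metzler, and it annihilates the nonzero nonnegative vector $E(e'-e)$. Such a vector is positive.
\end{proof}

\begin{lemma}\label{lem:limit}
If $z\in\Xi^\circ$ and $f(z)\succ\zero$, then there is a least equilibrium $c\succeq z$, and it is stable.
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, the iterates $z_k=(x_k,y_k)=P^k(z)$ satisfy $z_k\prec z_{k+1}$ and stay below any equilibrium that is above $z$. They therefore converge to the least such equilibrium $c$, and $z_k\prec c$. The $x$-part of $c$ is positive, so $c$ is a coexistence equilibrium or $z_+$. Suppose that $\sigma=\sigma(J(c))>0$.

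If $c$ is a coexistence equilibrium, put $\ell_k=w^\top E(c-z_k)$, where $w$ is a left Perron vector of $EJ(c)E$. If $c=z_+$, put $\ell_k=w^\top y_k$, where $w$ is a left Perron vector of the invasion block; note that $y_k\ge2^{-k}y_0\gg\zero$. In both cases $\ell_k>0$, $\ell_k\to0$ and $\ell_{k+1}=(1+\varepsilon\sigma+o(1))\ell_k$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:lattice}
Items 1 and 2 of Theorem~\ref{thm:mobius} hold.
\end{lemma}

\begin{proof}
Let $e$ be unstable, and either a coexistence equilibrium or $z_-$. Then $J(e)v=\sigma v$ for some $\sigma>0$ and $v\ssucc\zero$. For a coexistence equilibrium this is the Perron--Frobenius theorem. For $z_-$ take $v=(v_1,-v_2)$, where $v_1$ is a Perron vector of the invasion block and
\[
v_2=(\sigma I-J_{22})^{-1}\diag(B^2\bar y)v_1\gg\zero,
\]
with $J_{22}$ the Hurwitz diagonal block. For small $t>0$, the point $z=e+tv$ lies in $\Xi^\circ$ and satisfies $f(z)\ssucc\zero$. By Lemma~\ref{lem:order}, it also lies below every nonhealthy equilibrium $e'\succ e$. Lemma~\ref{lem:limit} now shows that there is a least such $e'$, and that it is stable. This gives $e^+$, and $e^-$ is obtained symmetrically. The case $e=z_-$ shows that $L$ is nonempty.

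Let $a,b\in L$ be incomparable. By Lemma~\ref{lem:order} they are coexistence equilibria. Their coordinatewise least upper bound $z$, formed by taking the maximum of the $x$-parts and the minimum of the $y$-parts, lies in $\Xi^\circ$. Since $P(z)\succeq a$ and $P(z)\succeq b$, we have $f(z)\succeq\zero$. Each coordinate of $z$ is shared with $a$ or with $b$, so $z$ is not an equilibrium, again by Lemma~\ref{lem:order}. Lemma~\ref{lem:limit} supplies a least upper bound of $a$ and $b$ in $L$. Greatest lower bounds are symmetric.
\end{proof}

\subsection{Completion of proof of Theorem~\ref{thm:mobius}}

Fix $a\prec b$ in $L$, and let $Q=\{z\in\Xi:a\preceq z\preceq b\}$. This is a compact convex set with $P(Q)\subseteq Q$, and $q=(a+b)/2$ lies in $Q^\circ$. By Lemma~\ref{lem:order}, the equilibria in $Q$ are $a$, $b$, some coexistence equilibria in $Q^\circ$, and possibly the healthy equilibrium.

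For $0<t<1$, the map $P_t=(1-t)P+tq$ sends $Q$ into $Q^\circ$. For small $t$, its fixed points in $Q$ are all close to equilibria, and we count them.

None is close to the healthy equilibrium. Indeed, \eqref{eq:healthy} shows that $P_t$ strictly increases $w^\top x$ there, once $(1-t)(1+\varepsilon\sigma_1/2)\ge1$.

Near each other equilibrium $e\in Q$, the implicit function theorem gives exactly one fixed point of $P_t$ in $\R^{2n}$. Its index is $\sgn\det(-J(e))=(-1)^{u(e)}$. It lies in $Q$ if $e\in Q^\circ$. If $e$ is $a$ or $b$, then $E\,DP(e)E\ge0$ has spectral radius $1+\varepsilon\sigma(J(e))<1$. Hence $P$ contracts a small closed ball $U$ about $e$ in a suitable norm. For small $t$, the map $P_t$ is then a contraction of $U\cap Q$ into itself, so the fixed point again lies in $Q$.

By (T1), the numbers $(-1)^{u(e)}$ sum to $1$ over the nonhealthy equilibria in $Q$. An unstable coexistence equilibrium lies in $Q$ exactly when $a\preceq e^-$ and $e^+\preceq b$. Put $\nu(c,c)=1$, and $\nu(c,d)=\sum_k(-1)^kN_k(c,d)$ for $c\prec d$. We have shown that $\nu$ satisfies \eqref{eq:inv}, so $\nu=\mu$. \qed

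\subsection{Consequences of the classification}

The following corollaries concern systems satisfying the hypotheses of Theorem~\ref{thm:mobius}. The first is immediate from the two theorems.

\begin{corollary}\label{cor:lower}
There are at least $\sum_{a\prec b}|\mu(a,b)|$ unstable coexistence equilibria. For every finite lattice $L$, this bound is attained.
\end{corollary}

If $L$ is the lattice of subsets of an $r$-element set, the bound is $3^r-2^r$, whereas \eqref{eq:AY} gives $2^r-1$. The stable equilibria reported for the example in Section~\ref{ssec:motiv} form this lattice with $r=2$. Each of its four covering pairs has $\mu=-1$ and forces an equilibrium with odd $u$. The pair $(z_-,z_+)$ has $\mu=1$ and forces a fifth with even $u$. This matches the numerical findings exactly.

We can also discard the order and ask only for the counts. Let $N_k$ be the number of equilibria with $u=k$ among those appearing in \eqref{eq:AY}.

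\begin{corollary}\label{cor:counts}
Let $j\in\{0,1,2\}$. A finitely supported sequence $(N_k)_{k\ge0}$ of nonnegative integers occurs in a bivirus system with exactly $j$ stable boundary equilibria if and only if
\[
\sum_k(-1)^kN_k=1,\qquad N_0\ge\max(1,j),\qquad\text{and}\qquad N_0=1\ \Longrightarrow\ N_k=0\text{ for all }k\ge1 .
\]
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:mobius}, since $N_0=|L|$ and an unstable coexistence equilibrium has $e^-\ne e^+$. For sufficiency, let $L$ be a chain with $N_0$ elements. Then $\mu=-1$ on the $N_0-1$ consecutive pairs, and $\mu=0$ on all other pairs $a<b$. Assign one equilibrium with odd $u$ to each consecutive pair. The remaining unstable equilibria have equally many odd and even values of $u$, and we assign them all to the first consecutive pair. Now apply Theorem~\ref{thm:converse}.
\end{proof}

In our notation, the Morse inequalities of \cite[Theorem 4.4]{AY} imply $N_1\ge N_0-1$ when $n\ge2$; this is obtained by combining the final equality there with the inequality two lines above it. Taking $N_0=2$, $N_3=1$ and all other $N_k=0$ gives the following.

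\begin{corollary}\label{cor:morse}
For all sufficiently large $n$, and for each stability configuration of the boundary equilibria, there is a nonempty open set of parameters on which all equilibria are hyperbolic and the Morse inequalities fail.
\end{corollary}

\section{Realizing Prescribed Equilibria and Dynamics}\label{sec:real}

The idea is that a bivirus network can imitate an essentially arbitrary cooperative system. Call a smooth map $\Phi$, defined near $K_m$ and with values in $\R^m$, \emph{admissible} if $\Phi(\zero)=\zero$, $\Phi(\one)=\one$ and $D\Phi\gg0$ on $K_m$. We associate with it the system
\begin{equation}\label{eq:coop}
\dot v=\Phi(v)-v,\qquad v\in K_m .
\end{equation}
Positivity of $D\Phi$ implies that all equilibria other than $\zero$ and $\one$ lie in $K_m^\circ$, and that distinct comparable equilibria are ordered by $\ll$.

\begin{theorem}\label{thm:embed}
Let $\Phi$ be admissible. In each of the following cases, for all sufficiently large $n$, there is a nonempty open set of bivirus systems with the stated property. This set contains a system with $D^1=D^2=I$.
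\begin{enumerate}
\item If all equilibria of \eqref{eq:coop} are hyperbolic, then all equilibria of \eqref{eq:bivirus} are hyperbolic, and there is an order isomorphism from the equilibria of \eqref{eq:coop} onto the nonhealthy equilibria of \eqref{eq:bivirus}. It preserves $u$ and sends $\zero,\one$ to $z_-,z_+$.
\item If $\Omega\subset K_m^\circ$ is a compact hyperbolic set of \eqref{eq:coop}, then \eqref{eq:bivirus} has a hyperbolic set in $\Xi^\circ$ on which the flow is topologically equivalent to that on $\Omega$.
\end{enumerate}
\end{theorem}

\subsection{Gates and circuits}

When infection rates are large, almost everyone is infected, and the share of virus 1 at a node is set by the ratio of the two infection pressures. This suggests the following definition. A \emph{gate} is a function on $K_k$ of the form
\begin{equation}\label{eq:gate}
g(v)=\frac{\alpha^\top v}{\alpha^\top v+\beta^\top(\one-v)},\qquad \alpha,\beta\gg\zero .
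\end{equation}
A gate is smooth near $K_k$, has positive partial derivatives on $K_k$, and satisfies $g(\zero)=0$ and $g(\one)=1$. A \emph{circuit} on $K_m$ is a function obtained from the coordinate functions by finitely many applications of gates. The next result is proved in Appendix~\ref{app:approx}.

\begin{proposition}\label{prop:approx}
Each component of an admissible map is a limit of circuits in $C^1(K_m)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:embed}}

We first prove item 1. Call a system on a cube a \emph{copy} of \eqref{eq:coop} if:
\begin{itemize}
\item $\zero$ and $\one$ are equilibria, and all other equilibria are interior;
\item all equilibria are hyperbolic, and distinct comparable ones are ordered by $\ll$;
\item its equilibria correspond to those of \eqref{eq:coop} under an order isomorphism that preserves $u$.
\end{itemize}
A $C^1$-small perturbation of a copy that keeps $\zero$ and $\one$ as equilibria is again a copy. This follows from the implicit function theorem and compactness, since both $\ll$ and incomparability are open conditions.

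\smallskip\noindent\emph{Step 1: circuits.}
By Proposition~\ref{prop:approx}, there is a map $\hat\Phi$, close to $\Phi$ in $C^1$ and with circuits as components, such that $\dot v=\hat\Phi(v)-v$ is a copy.

\smallskip\noindent\emph{Step 2: a network.}
Use nodes $1,\dots,m$ for the inputs. Use nodes $m+1,\dots,n$ for the gates, ordered so that each gate reads only earlier nodes, and let $o(i)>m$ be the node that computes $\hat\Phi_i$. By adding gates whose outputs are unused, we may take $n$ to be any sufficiently large integer.

Define nonnegative matrices $A^1,A^2$ as follows. For a gate node, the corresponding rows list its weights $\alpha$ and $\beta$ respectively. For $i\le m$, row $i$ of both matrices has $1-\epsilon$ in column $i$, $\epsilon$ in column $o(i)$, and zeros elsewhere. Consider, on $K_n$,
\begin{equation}\label{eq:net}
\dot\xi=G(\xi)-\xi,\qquad G_i(\xi)=\frac{(A^1\xi)_i}{(A^1\xi)_i+(A^2(\one-\xi))_i}.
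\end{equation}
The denominators are positive, because $A^1$ and $A^2$ have the same zero pattern and no zero row. Writing $\xi=(v,w)$, the system reads
\[
\dot v_i=\epsilon(\xi_{o(i)}-v_i),\qquad \dot w=g(v,w)-w,
\]
where $g$ collects the gates and $\partial_wg$ is nilpotent. The equation $w=g(v,w)$ has the unique solution $w=W(v)$ obtained by evaluating the gates in order. The equilibria are therefore the points $(v,W(v))$ with $v=\hat\Phi(v)$. The map $W$ preserves the corners $\zero$ and $\one$, interior points, and the relation $\ll$. After rescaling time, (T4) applies with reduced system $\dot v=\hat\Phi(v)-v$. So \eqref{eq:net} is a copy for small $\epsilon>0$, and we fix such an $\epsilon$.

\smallskip\noindent\emph{Step 3: positivity.}
Add a small $\delta>0$ to every entry of $A^1$ and $A^2$. This is a $C^1$-small perturbation of \eqref{eq:net} that keeps the equilibria $\zero$ and $\one$, so we still have a copy.

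\smallskip\noindent\emph{Step 4: large infection rates.}
Take $D^1=D^2=I$ and $B^j=A^j/\eta$. Assumption~\ref{ass} holds for small $\eta>0$. Wherever $x+y\gg\zero$, introduce coordinates $(\xi,p)$ by
\[
x_i=(1-\eta p_i)\xi_i,\qquad y_i=(1-\eta p_i)(1-\xi_i).
\]
With $X=A^1x$ and $Y=A^2y$, the system \eqref{eq:bivirus} becomes
\begin{equation}\label{eq:slowfast}
\dot\xi_i=\frac{p_i}{1-\eta p_i}\big(X_i-\xi_i(X_i+Y_i)\big),\qquad
\eta\dot p_i=1-\eta p_i-p_i(X_i+Y_i).
\end{equation}
At $\eta=0$ we have $X=A^1\xi$ and $Y=A^2(\one-\xi)$. The fast equations then have the unique solution $p_i=1/(X_i+Y_i)$, their Jacobian is $-\diag(X+Y)$, and the reduced system is \eqref{eq:net}.

At any nonhealthy equilibrium we have $x+y\gg\zero$ and
\[
x_i+y_i=p_i(X_i+Y_i)\ge p_i\,\delta\,(x_i+y_i).
\]
Thus all nonhealthy equilibria lie in the compact set $K_n\times[0,1/\delta]^n$, which is independent of $\eta$. By compactness and (T4), for small $\eta$ they are exactly the continuations of the equilibria of \eqref{eq:net}, and they are hyperbolic with the same $u$. The continuations of $\xi=\zero$ and $\xi=\one$ are $z_-$ and $z_+$, by local uniqueness, and the others lie in $\Xi^\circ$. Since $(x,y)\to(\xi,\one-\xi)$ as $\eta\to0$, strict order and incomparability are preserved.

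The eigenvalues at the healthy equilibrium are $\lambda/\eta-1$, with $\lambda$ an eigenvalue of $A^1$ or $A^2$. None is on the imaginary axis when $\eta$ is small.

Finally, under a small change of the parameters the healthy equilibrium stays fixed, the boundary equilibria continue as boundary equilibria, and no new equilibria appear. Hyperbolicity and the order relations are retained. This proves item 1.

For item 2, perform the same four steps. The set $\Omega$ persists through Steps 1 and 3 by (T3), and through Steps 2 and 4 by (T4). Openness follows from (T3). \qed

\subsection{Completion of proof of Theorem~\ref{thm:converse}}

It remains to realize the given data in a system of the form \eqref{eq:coop}. This is done in Appendix~\ref{app:model}, where we prove the following.

\begin{proposition}\label{prop:model}
Given data satisfying (C1) and (C2), there is an admissible $\Phi$ for which \eqref{eq:coop} has only hyperbolic equilibria and has the given pattern. Here $\le$, $\zero$ and $\one$ play the roles of $\preceq$, $z_-$ and $z_+$, and interior equilibria play the role of coexistence equilibria.
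\end{proposition}

A pattern depends only on the order of the nonhealthy equilibria and on $u$. So Theorem~\ref{thm:converse} follows from item 1 of Theorem~\ref{thm:embed}. \qed

\subsection{Periodic orbits and the Morse--Smale assumption}

\begin{corollary}\label{cor:chaos}
Let $\Omega$ be a compact hyperbolic invariant set of a smooth vector field $V$ on $\R^d$. For all sufficiently large $n$, there is a nonempty open set of bivirus systems having a hyperbolic set on which the flow is topologically equivalent to that on $\Omega$. In particular, there are open sets of bivirus systems with infinitely many periodic orbits, and these systems are not Morse--Smale.
\end{corollary}

\begin{proof}
We use Smale's construction \cite{Smale}. Let $m=d+1$, identify $\R^d$ with $\one^\perp\subset\R^m$, and write $v=t\one+\zeta$ with $\zeta\in\one^\perp$. Choose a smooth compactly supported $\Upsilon:\one^\perp\to\one^\perp$ that equals $\zeta+V(\zeta)$ near $\Omega$. Let $C$ bound the entries of the Jacobian of $v\mapsto\Upsilon(\zeta)$.

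Choose a smooth $\psi$ that fixes $0,\frac12,1$, with $\psi'>0$ everywhere and $\psi'(\frac12)>mC+1$. Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ near $\frac12$, and supported in a part of $(0,1)$ where $\psi'>mC+1$. Put
\[
\Phi(v)=\psi(t)\one+r\chi(t)\Upsilon(\zeta/r).
\]
On the support of $\chi$, the entries of $D\Phi$ are at least $\psi'/m-C-O(r)$. Elsewhere they equal $\psi'/m$. So $\Phi$ is admissible for small $r>0$.

Near $\frac12\one+r\Omega\subset K_m^\circ$, the system \eqref{eq:coop} is the product of $\dot t=\psi(t)-t$ and $\dot\zeta=rV(\zeta/r)$. This set is therefore hyperbolic, and item 2 of Theorem~\ref{thm:embed} applies. For the last claim, take $\Omega$ to be a suspended horseshoe.
\end{proof}

These sets are nonattracting, so there is no conflict with the convergence of almost all trajectories proved in \cite{YAL}. Statements that the model excludes chaos \cite{YAL,GYA} should be understood as referring to attractors.

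\section{An Explicit Example}\label{sec:example}

We give a counterexample to the Morse inequalities that can be checked by hand. Take $n=14$, with the nodes arranged in a ring of seven layers of two nodes each. Let $\mathsf C$ be the $7\times7$ cyclic shift matrix, and set
\[
D^1=D^2=I,\qquad
B^1=\mathsf C\otimes\begin{bmatrix}81&1\\729&9\end{bmatrix},\qquad
B^2=\mathsf C\otimes\begin{bmatrix}9&729\\1&81\end{bmatrix}.
\]
Both matrices are irreducible with spectral radius $90$. The eigenvalues at the healthy equilibrium are $-1$ and $90\omega-1$, where $\omega^7=1$, so that equilibrium is hyperbolic.

\smallskip\noindent\emph{Equilibria.}
In each layer put $X=81x_1+x_2$ and $Y=y_1+81y_2$. At an equilibrium, the susceptible fractions in the next layer are $s_1=1/(1+X+9Y)$ and $s_2=1/(1+9X+Y)$, and its values of $X$ and $Y$ are
\[
X'=(81s_1+9s_2)X,\qquad Y'=(9s_1+81s_2)Y .
\]
If $X>Y>0$, then $s_1>s_2$ and so $X'/Y'>X/Y$. This cannot continue around a ring, and the case $Y>X>0$ is excluded by symmetry. Hence $X=Y$ in every layer at a coexistence equilibrium, and $X'=90X/(1+10X)$. The only positive periodic point of this map is $X=8.9$. There is thus exactly one coexistence equilibrium $e$, given in each layer by $x_1=y_2=89/900$ and $x_2=y_1=89/100$.

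By uniqueness, $z_+$ is the same in all layers, so there $81s_1+9s_2=1$ with $s_1>s_2$. The matrix $SB^2$ then has spectral radius $9s_1+81s_2<1$. So $z_+$ is stable, and by symmetry so is $z_-$.

\smallskip\noindent\emph{Eigenvalues at $e$.}
Decompose perturbations according to the eigenvalues $\omega$ of $\mathsf C$ and the sign in $(\delta y_1,\delta y_2)=\pm(\delta x_2,\delta x_1)$. Then $J(e)+I$ splits into the blocks
\[
\frac{\omega}{90}\begin{bmatrix}81&1\\729&9\end{bmatrix}-8.9\begin{bmatrix}1&\pm1\\\pm9&9\end{bmatrix}.
\]
With the plus sign, the eigenvalues are $0$ and $\omega-89$. With the minus sign, they solve $\zeta^2+(89-\omega)\zeta-145.96\,\omega=0$, that is,
\[
\zeta-1.64\,\omega=-\frac{0.64\,\omega\zeta}{\zeta+89}.
\]
For $|\zeta|\le2$, the right side has modulus less than $0.015$. By Rouch\'e's theorem, exactly one root lies in this disc, and it is within $0.015$ of $1.64\,\omega$. The other root has real part less than $-85$.

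Since $1.64\cos(2\pi/7)>1.022$, the first root has real part greater than $1$ for $\omega=1$ and $\omega=e^{\pm2\pi i/7}$. It has negative real part for the other four values of $\omega$. Thus $e$ is hyperbolic with $u(e)=3$.

This system, and every nearby one, has $N_0=2$, $N_1=0$ and $N_3=1$. It satisfies \eqref{eq:mobius} and violates $N_1\ge N_0-1$.

\section{Conclusions}\label{sec:conc}

The equilibria patterns of nondegenerate bivirus systems are exactly those allowed by the M\"obius identities \eqref{eq:mobius} and the trivial condition (C2). The Morse inequalities do not hold generically, and the nonattracting dynamics can be as complicated as any hyperbolic set.

The classification ranges over all network sizes, and our construction gives no explicit bound on the number of nodes needed for a given pattern. It also uses directed graphs. We have not determined which patterns occur for a fixed $n$, or for symmetric $B^1$ and $B^2$.

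\appendix

\section{Proof of Proposition~\ref{prop:approx}}\label{app:approx}

Let $\mathcal C_m$ be the closure of the circuits in $C^1(K_m)$. We use three closure properties.
\begin{enumerate}
\item[(a)] If $G\in\mathcal C_k$ and $F_1,\dots,F_k\in\mathcal C_m$, then $G(F_1,\dots,F_k)\in\mathcal C_m$. This holds because composition is continuous in $C^1$.
\item[(b)] A function of the form \eqref{eq:gate} with $\alpha,\beta\ge\zero$ may be applied to members of $\mathcal C_m$, provided the resulting denominator is positive on $K_m$. To see this, approximate the weights by positive ones.
\item[(c)] $\mathcal C_m$ is convex. This is the case $\alpha=\beta$ of (b).
\end{enumerate}

\subsection{Functions of one variable}

For $\gamma>0$, the function $m_\gamma(v)=\gamma v/(1+(\gamma-1)v)$ is a gate. Let $c>-1$ and $c\ne0$. The identity
\[
\log(1+cv)=\int_0^c m_{1+t}(v)\,\frac{dt}{1+t}
\]
and (c) show that
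\[
\Lambda_c(v)=\frac{\log(1+cv)}{\log(1+c)}\in\mathcal C_1 .
\]
Next let $q_{c,N}(v)=\big((1+cv)^N-1\big)/\big((1+c)^N-1\big)$. Direct calculation gives
\[
q_{c,2}=\frac{F_1}{F_1+(1+c)(1-F_2)},\qquad F_1=m_{(2+2c)/(2+c)},\quad F_2=m_{1+c/2}.
\]
So $q_{c,2}\in\mathcal C_1$ by (b). Since $q_{c,2N}=q_{c',2}\circ q_{c,N}$ with $c'=(1+c)^N-1$, we have $q_{c,N}\in\mathcal C_1$ whenever $N$ is a power of $2$. Taking $c=\kappa/N$ and letting $N\to\infty$ yields
\[
\phi_\kappa(v)=\frac{e^{\kappa v}-1}{e^\kappa-1}\in\mathcal C_1\qquad\text{for every real }\kappa\ne0 .
\]

\subsection{Functions of several variables}

Let $F$ be a component of an admissible map. On a slightly larger open cube $U\supset K_m$, its first derivatives are bounded below by a positive constant and its second derivatives are bounded. Define $\tilde F$ by $\tilde F(p)=F(v)$, where $p_i=\phi_\kappa(v_i)$. Then
\[
\frac{\partial^2\tilde F}{\partial p_i\partial p_j}
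=\frac{\partial_i\partial_jF-\kappa\,\delta_{ij}\,\partial_iF}{\phi_\kappa'(v_i)\,\phi_\kappa'(v_j)} .
\]
For large $\kappa$, therefore, $\tilde F$ is concave on the image $\tilde U$ of $U$, which is an open cube containing $K_m$. By (a), it suffices to show that $\tilde F\in\mathcal C_m$.

Let $\ell_1,\ell_2,\dots$ be the affine functions tangent to $\tilde F$ at a dense sequence of points of $\tilde U$, so that $\inf_j\ell_j=\tilde F$ on $\tilde U$. The functions
\[
F_N=-\frac1N\log\sum_{j=1}^Ne^{-N\ell_j}
\]
are smooth and concave. They differ from $\min_{j\le N}\ell_j$ by at most $(\log N)/N$, so they converge pointwise to $\tilde F$ on $\tilde U$. Pointwise convergence of differentiable concave functions to a differentiable limit on an open convex set implies locally uniform convergence of the functions and their gradients \cite[Theorems 10.8 and 25.7]{Rock}. Hence
\[
\hat F_N=\frac{F_N-F_N(\zero)}{F_N(\one)-F_N(\zero)}\longrightarrow\tilde F\qquad\text{in }C^1(K_m).
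\]

The gradient of $\tilde F$ is positive, so $\ell_j=a_j+b_jh_j$, where $b_j>0$ and $h_j$ is a convex combination of the coordinates. Then
\[
e^{-N\ell_j}=e^{-Na_j}\big[1-(1-e^{-Nb_j})\,\phi_{-Nb_j}(h_j)\big].
\]
Summing over $j$ gives $\sum_je^{-N\ell_j}=C(1+cH)$, where $C>0$, $-1<c<0$, and $H$ is a convex combination of the functions $\phi_{-Nb_j}(h_j)$. Thus $H\in\mathcal C_m$ and $\hat F_N=\Lambda_c(H)\in\mathcal C_m$. It follows that $\tilde F\in\mathcal C_m$. \qed

\section{Proof of Proposition~\ref{prop:model}}\label{app:model}

We first build an order-preserving Lipschitz map with one fixed point for each pair $a\le b$. We then split these fixed points, adjust the two corners, and smooth the map. For a fixed point of a map $\Psi$, stability, hyperbolicity and $u$ refer to the vector field $\Psi-\mathrm{id}$. All norms are maximum norms.

Fix an integer $M\ge3$ that is at least $u_-$, $u_+$ and every $k$ for which some $N_k(a,b)$ is nonzero. Until Section~\ref{ssec:corners}, assume $|L|\ge2$.

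\subsection{A map associated with the lattice}

Take $m=M(|L|-1)$ coordinates, labelled by elements $\lambda(i)\in L\setminus\{\hat0\}$, with each label used $M$ times. Put $C_a=\{i:\lambda(i)\le a\}$, and define $R:\R^m\to\R^m$ by
\[
R(v)_i=\max\Big\{\min_{j\in T}v_j\ :\ T\subseteq\{1,\dots,m\},\ \lambda(i)\le\bigvee\lambda(T)\Big\}.
\]
This map is order-preserving and $1$-Lipschitz. It commutes with the application of a nondecreasing function to all coordinates. Moreover,
\[
\{i:R(v)_i\ge t\}=C_a,\qquad\text{where }a=\bigvee\{\lambda(j):v_j\ge t\}.
\]
Hence $R\circ R=R$, and $R(v)=v$ exactly when every superlevel set of $v$ is some $C_a$. (The fixed set of $R$ in $K_m$ is the order complex of $L$, with the lattice structure studied in \cite{Berg}.)

Let $\psi(t)=\min\{1,\max\{0,2t-\frac12\}\}$, applied coordinatewise, and let $\Psi_0=\psi\circ R=R\circ\psi$. A fixed point of $\Psi_0$ lies in the range of $R$, so it is fixed by both $R$ and $\psi$. The fixed points are therefore
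\[
v_{ab}=\tfrac12(\one_{C_a}+\one_{C_b}),\qquad a\le b,
\]
where $\one_C$ is the indicator vector of $C$.

The box $[v_{aa}-\frac18\one,\ v_{bb}+\frac18\one]$ is mapped into $[v_{aa},v_{bb}]$, and it contains $v_{cd}$ exactly when $a\le c\le d\le b$. By (T1) and \eqref{eq:inv},
\begin{equation}\label{eq:index0}
\text{the index of $\Psi_0$ at $v_{ab}$ is $\mu(a,b)$.}
\end{equation}

Choose a linear functional $h(v)=\sum_ih_iv_i$, with $h_i>0$ and $\sum_ih_i=1$, that takes distinct values at the points $v_{ab}$. Choose $\varrho\in(0,\frac18]$ so that these values are at least $4\varrho$ apart. Let $U_{ab}$ be the closed ball of radius $\varrho$ about $v_{ab}$.

\subsection{The local structure}

Fix $a<b$. Call the coordinates in $I=C_b\setminus C_a$ \emph{middle} and the others \emph{outer}, and note that $|I|\ge M$. On $U_{ab}$, the outer components of $\Psi_0$ are constant. For $i\in I$ and $v\in U_{ab}$,
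\[
R(v)_i=R^I(v_I)_i:=\max\Big\{\min_{j\in T}v_j\ :\ T\subseteq I,\ \lambda(i)\le a\vee\bigvee\lambda(T)\Big\}.
\]
Indeed, a set $T$ containing an index outside $C_b$ cannot attain the maximum defining $R(v)_i$. Every other eligible set meets $I$, and adding $C_a$ to it does not change its minimum.

Thus the middle part of $\Psi_0(v)-v$ is $2R^I(\xi)-\xi$, where $\xi=(v-v_{ab})_I$. This function is positively homogeneous and $v_{ab}$ is an isolated fixed point, so it vanishes only at $\xi=\zero$.

Let $H=\{\zeta\in\R^I:\sum_{i\in I}h_i\zeta_i=0\}$, and write $\xi=\zeta+t\one$ with $\zeta\in H$. Since $R^I$ commutes with translation along $\one$,
\[
2R^I(\xi)-\xi=V_0(\zeta)+(t+\kappa(\zeta))\one,
\]
where $V_0:H\to H$ and $\kappa:H\to\R$ are piecewise linear and positively homogeneous. If $V_0(\zeta)=\zero$, the choice $t=-\kappa(\zeta)$ shows that $\zeta=\zero$. Deforming $\kappa$ to zero shows that the index of $\Psi_0$ at $v_{ab}$ is $-\deg(-V_0)$. So \eqref{eq:index0} and (C1) give
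\[
\deg(-V_0)=\sum_k(-1)^{k-1}N_k(a,b).
\]

We have $\dim H\ge M-1\ge2$. By (T2), there is a Lipschitz map $V:H\to H$ with the following properties.
\begin{itemize}
\item It equals $V_0$ outside the unit ball.
\item It has exactly $\sum_kN_k(a,b)$ zeros. Near each of them, $V$ is affine and both $V_0$ and $\kappa$ are linear.
\item At $N_k(a,b)$ of the zeros, $DV$ has $k-1$ eigenvalues equal to $1$ and the rest equal to $-1$.
\end{itemize}
For $r>0$, put
\[
V_r(\zeta)=rV(\zeta/r),\qquad w_{ab}(\xi)=\tfrac12\big(V_r(\zeta)-V_0(\zeta)\big),
\]
and regard $w_{ab}(\xi)$ as a vector in $\R^m$ with zero outer coordinates. The supremum of $\|w_{ab}\|$ is $O(r)$, and its Lipschitz constant does not depend on $r$.

\subsection{Splitting the fixed points}

Let $\theta(s)=\max\{-1,\min\{1,s\}\}$. Let $\chi$ be the function that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $[-1,1]$, and is affine on the two intervals in between. For parameters $\alpha,\beta>0$ and each pair $a<b$, define
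\[
\tau_{ab}=\alpha\sum_{\substack{c<d\\(c,d)\ne(a,b)}}\sgn h(v_{ab}-v_{cd}),\qquad
\tilde v_{ab}=v_{ab}-2\tau_{ab}\one_I,
\]
\[
\Delta_{ab}(v)=\alpha\theta(s)\one+\chi(s)\,w_{ab}\big((v-\tilde v_{ab})_I\big),\qquad s=h(v-\tilde v_{ab})/\beta .
\]
Finally, set
\[
\Psi=\psi\circ\Big(R+\sum_{a<b}\Delta_{ab}\Big).
\]

We choose $\alpha$, then $r$, then $\beta$. We shall have $\|w_{ab}\|\le\alpha/4$, so $\|\sum\Delta_{ab}\|\le2\alpha|L|^2$. Take $\alpha$ so small that this bound is at most $\varrho/8$, and that every fixed point of $\Psi$ lies in the interior of some $U_{ab}$, $a\le b$. This is possible because the fixed points lie in $K_m$ and $\|\Psi-\Psi_0\|\le4\alpha|L|^2$. Next take $r$ so small that, for each pair, $\|w_{ab}\|\le\alpha/4$ and $|\kappa(\zeta)|<\alpha$ whenever $\|\zeta\|\le r$.

Where $|s|>1$, the map $\Delta_{ab}$ is locally constant. Where $|s|<1$, we have almost everywhere
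\[
\partial_j(\Delta_{ab})_i\ge\frac{h_j}{\beta}\big(\alpha-2\sup\|w_{ab}\|\big)-\operatorname{Lip}(w_{ab}).
\]
Take $\beta\le\varrho$ so small that the right side is positive for all $j$ and all pairs. Then $\Psi$ is order-preserving.

On $U_{aa}$ the map $\Psi$ is constant, so $v_{aa}$ is its only fixed point there, and it is stable.

Now let $a<b$. On $U_{ab}$, every term $\Delta_{cd}$ other than $\Delta_{ab}$ has $|s|>1$, and these terms sum to $\tau_{ab}\one$. The outer components of $\Psi$ equal those of $v_{ab}$. With $\xi=(v-\tilde v_{ab})_I=\zeta+t\one$, the middle part of $\Psi(v)-v$ is
\[
2R^I(\xi)-\xi+2\Delta_{ab}(v)_I;
\]
the shift in $\tilde v_{ab}$ was chosen to cancel $\tau_{ab}$. A fixed point thus has the outer coordinates of $v_{ab}$, so that $s=\bar ht/\beta$ with $\bar h=\sum_{i\in I}h_i$. The remaining equations are
\[
V_0(\zeta)+\chi(s)\big(V_r(\zeta)-V_0(\zeta)\big)=\zero,\qquad t+2\alpha\theta(s)+\kappa(\zeta)=0 .
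\]
The first forces $\|\zeta\|\le r$. Since $t$ and $\theta(s)$ have the same sign, the second then gives $|s|<\frac12$, so $\chi=1$ nearby.

The solutions therefore correspond bijectively to the zeros of $V_r$, each zero determining a unique $t$ with $|t|\le|\kappa(\zeta)|$. They satisfy $\|\xi\|=O(r)$, so they do lie in $U_{ab}^\circ$ if $r$ was chosen small enough.

Near each of these fixed points, $\Psi$ is affine. In the coordinates $(\text{outer},\zeta,t)$, the matrix $D\Psi-I$ is block triangular with diagonal blocks $-I$, $DV$ and $1+2\alpha\bar h/\beta$. So all these fixed points are hyperbolic, and exactly $N_k(a,b)$ of them have $u=k$.

Each such fixed point $e$ has the outer coordinates of $v_{ab}$, and middle coordinates in $(0,1)$. Hence $v_{cc}\le e$ exactly when $c\le a$, and $e\le v_{dd}$ exactly when $b\le d$. Also $v_{cc}\le v_{dd}$ exactly when $c\le d$. Thus $\Psi$ has the prescribed lattice and the prescribed numbers $N_k(a,b)$.

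\subsection{The two corners}\label{ssec:corners}

If $|L|\ge2$, put $\omega=1$. If $|L|=1$, put $\omega=0$, $m=M$ and $\Psi\equiv\zero$. In both cases,
\[
\Psi(v)=\zero\ \text{ if }\max_iv_i\le\tfrac18,\qquad
\Psi(v)=\omega\one\ \text{ if }\min_iv_i\ge\omega-\tfrac18 .
\]
Let $\gamma$ be a continuous nonincreasing function that equals $1$ on $(-\infty,\frac1{16}]$ and $0$ on $[\frac18,\infty)$. For $1\le j\le m$, let $M_j=4\,\one\one^\top+2\Pi_j$, where $\Pi_j$ is an orthogonal projection onto a $(j-1)$-dimensional subspace of $\one^\perp$. All entries of $M_j$ are at least $2$. It has $j$ eigenvalues greater than $1$, and the rest are $0$. Define the order-preserving maps
\[
\Gamma_0(v)=-\gamma(\max_iv_i)\one,\qquad
\Gamma_j(v)=\min\{\zero,\ M_j(v+\one)-\one\}\quad(j\ge1),
\]
\[
\Phi_0(v)=\Psi(v)+\Gamma_{u_-}(v)-\Gamma_{u_+}(\omega\one-v).
\]
We find the fixed points of $\Phi_0$ in the cube $K'=[-1,\omega+1]^m$.

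In $K'$, the term $\Gamma_{u_-}(v)$ is nonzero only if $\max_iv_i<\frac18$ (when $u_-=0$) or $\max_iv_i<-\frac12$ (when $u_-\ge1$). The symmetric statement holds for the last term. By (C2), these two terms are never nonzero at the same point of $K'$.

A fixed point with $\Gamma_{u_-}(v)\ne\zero$ therefore satisfies $v=\Gamma_{u_-}(v)$. If $u_-=0$, this gives $v\le\zero$ and then $v=-\one$. If $u_-\ge1$, it gives $v+\one=M_{u_-}(v+\one)$ with $v+\one\ge\zero$, and again $v=-\one$. The corner $-\one$ is indeed fixed. Near it, $\Phi_0$ is affine with derivative $0$ or $M_{u_-}$, so it is hyperbolic with $u=u_-$. In the same way, the last term produces only the fixed point $(\omega+1)\one$, with $u=u_+$.

The remaining fixed points are those of $\Psi$ at which both added terms vanish. These are all the fixed points of $\Psi$, except that $\zero$ is lost if $u_-=0$ and $\omega\one$ is lost if $u_+=0$. In those cases, the corresponding stable corner takes its place in the lattice. Near each surviving fixed point, $\Phi_0=\Psi$. So $\Phi_0$ has the prescribed pattern on $K'$. It is affine near each fixed point, and constant near each stable one.

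\subsection{Smoothing}

Convolve $\Phi_0$ with a smooth, even, nonnegative kernel of unit mass and small support. The result is smooth, order-preserving and uniformly close to $\Phi_0$ on $K'$, and it is unchanged near each fixed point. It therefore has the same fixed points in $K'$. Rescale $K'$ affinely to $K_m$, call the resulting map $\Phi_1$, and put
\[
\Phi(v)=(1-\delta)\Phi_1(v)+\frac\delta m\,\one\one^\top v .
\]
For $0<\delta<1$, this map is admissible. For small $\delta$, its fixed points are the continuations $e'$ of the fixed points $e$ of $\Phi_1$, and they are hyperbolic with the same $u$.

It remains to check the comparisons between a stable fixed point $a$ and an arbitrary fixed point $e$, since these determine the pattern. If $a\not\le e$, then $a'\not\le e'$ for small $\delta$. If $a\le e$, then the coordinatewise minimum $\min\{a',e'\}$ tends to $a$ as $\delta\to0$. The map $\Phi$ contracts a fixed ball about $a$, so the iterates of this minimum converge to $a'$. They remain below $e'$, and hence $a'\le e'$. The relation $e\le a$ is treated in the same way. Thus $\Phi$ has the prescribed pattern. \qed

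\begin{thebibliography}{99}

\bibitem{Amann} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev., 18 (1976).

\bibitem{AY} B. D. O. Anderson and M. Ye, \emph{Equilibria analysis of a networked bivirus epidemic model using Poincar\'e--Hopf and manifold theory}, SIAM J. Appl. Dyn. Syst., 22 (2023). Numbering refers to arXiv:2210.11044.

\bibitem{Berg} G. M. Bergman, \emph{Simplicial complexes with lattice structures}, Algebr. Geom. Topol., 17 (2017).

\bibitem{CGP} G. C. Calafiore, S. Gaubert, and C. Possieri, \emph{Log-sum-exp neural networks and posynomial models for convex and log-log-convex data}, IEEE Trans. Neural Netw. Learn. Syst., 31 (2020).

\bibitem{DH} E. N. Dancer and P. Hess, \emph{Stability of fixed points for order-preserving discrete-time dynamical systems}, J. Reine Angew. Math., 419 (1991).

\bibitem{Enciso} G. A. Enciso, \emph{On a Smale theorem and nonhomogeneous equilibria in cooperative systems}, arXiv:0706.1331.

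\bibitem{Fen} N. Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations, 31 (1979).

\bibitem{GYA} S. Gracy, M. Ye, and B. D. O. Anderson, \emph{On a class of decentralized feedback controllers for the networked bivirus SIS model}, arXiv:2609.36799, 2026.

\bibitem{Hirsch} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{Janson} A. Janson, S. Gracy, P. E. Par\'e, H. Sandberg, and K. H. Johansson, \emph{Competitive networked bi-virus spread: Existence of coexistence equilibria}, Math. Biosci., 377 (2024), 109286.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{LY} A. Lajmanovich and J. A. Yorke, \emph{A deterministic model for gonorrhea in a nonhomogeneous population}, Math. Biosci., 28 (1976).

\bibitem{Liu} J. Liu, P. E. Par\'e, A. Nedi\'c, C. Y. Tang, C. L. Beck, and T. Ba\c{s}ar, \emph{Analysis and control of a continuous-time bi-virus model}, IEEE Trans. Automat. Control, 64 (2019).

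\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Rota} G.-C. Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete, 2 (1964).

\bibitem{Sill} J. Sill, \emph{Monotonic networks}, in Advances in Neural Information Processing Systems 10, MIT Press, 1998.

\bibitem{Smale} S. Smale, \emph{On the differential equations of species in competition}, J. Math. Biol., 3 (1976).

\bibitem{Smith} H. L. Smith, \emph{Monotone Dynamical Systems}, American Mathematical Society, 1995.

\bibitem{Tarski} A. Tarski, \emph{A lattice-theoretical fixpoint theorem and its applications}, Pacific J. Math., 5 (1955).

\bibitem{Wys} K. Wysocki, \emph{Multiple critical points for variational problems on partially ordered Hilbert spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 7 (1990), pp.~287--304.

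\bibitem{YAJ} M. Ye, B. D. O. Anderson, A. Janson, S. Gracy, and K. H. Johansson, \emph{Competitive epidemic networks with multiple survival-of-the-fittest outcomes}, Systems Control Lett., 193 (2024), 105907.

\bibitem{YAL} M. Ye, B. D. O. Anderson, and J. Liu, \emph{Convergence and equilibria analysis of a networked bivirus epidemic model}, SIAM J. Control Optim., 60 (2022); arXiv:2111.07507.

\end{thebibliography}
\end{document}
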